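\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\sss{\mathcal S}
\newcommand\bp{\mathfrak X}
\newcommand\kae{\kappa_{\mathrm e}}
\newcommand\hk{\widehat\kappa}
\newcommand\hT{\widehat T}
\newcommand\br{\bar\rho}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\dto{\overset{\mathrm d}{\to}}
\newcommand\dd{\,d}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\Var{\operatorname{Var}}
\newcommand\norm[1]{\|#1\|}
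\newcommand\Fn[1]{\|#1\|_{\mathrm F}}

\begin{document}
\title{Fluctuations of the giant component in\\ sparse random graphs with clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Janson and Riordan proved that the largest component in their model of sparse random graphs with clustering has $\br n+\op(n)$ vertices, where $\br$ is a survival probability, provided the kernels are irreducible and integrable. We show that integrability is not needed. We then determine the error term under a second moment condition. Above the phase transition it is asymptotically normal of order $\sqrt n$, with an explicit variance, and all other components have size $\op(\sqrt n)$. The kernels may be unbounded, discontinuous and of infinite rank, and the atoms may be arbitrarily large. For rank one kernels our condition is also necessary. For general kernels the exponent $2$ is sharp: under any weaker moment condition the error can be arbitrarily close to linear in $n$.
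\end{abstract}

\section{Introduction and results}

In~\cite{BJR}, Bollob\'as, Janson and Riordan developed a general theory of sparse inhomogeneous random graphs whose edges are conditionally independent. In~\cite{clust} they extended it to graphs with clustering, which are assembled from small connected graphs rather than from single edges. The main result of~\cite{clust} is a law of large numbers for the giant component, valid for irreducible, integrable kernels. It is natural to ask whether integrability is needed, and how large the error term really is. We shall address both questions.

We write $C_i$ for the number of vertices in the $i$th largest component, and $(n)_k$ for the falling factorial. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. We write $X_n=\Op(a_n)$ if $X_n/a_n$ is tight, and $X_n=\op(a_n)$ if $X_n/a_n\pto0$.

\subsection{The model}

Fix a probability space $(\sss,\mu)$. Unless we say otherwise, integrals, inner products and the norms $\norm\cdot_2$ refer to powers of $\mu$. A \emph{kernel family} assigns a measurable function $\ka_F:\sss^{|F|}\to[0,\infty)$ to one graph $F$ from each isomorphism class of finite connected graphs. The random graph $G_n$ of~\cite{clust} has vertex set $[n]$, and its vertices have independent types $x_1,\dots,x_n$ with law $\mu$. Given the types, for each $F$ and each tuple $(v_1,\dots,v_{|F|})$ of distinct vertices, a copy of $F$, called an \emph{atom}, is placed on that tuple with probability $\min\{1,\ka_F(x_{v_1},\dots,x_{v_{|F|}})/n^{|F|-1}\}$. These choices are independent.

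Only the vertex sets of the atoms affect the components, so we regard $G_n$ as the hypergraph formed by these sets. For $r\ge2$ let $\ka_r$ be the symmetrization of $\sum_{|F|=r}\ka_F$. The sequence $\ka=(\ka_r)$ is the associated \emph{hyperkernel}. Give an $r$-set $e\subseteq[n]$ the \emph{weight} $w_e=r!\,\ka_r(x_e)/n^{r-1}$, where $x_e=(x_v)_{v\in e}$. Given the types, the sets $e$ are hyperedges independently, with probabilities $p_e$ satisfying
\begin{equation}\label{pe}
 1-e^{-w_e}\le p_e\le\min\{w_e,1\}.
\end{equation}
This is all that we shall use about $G_n$. In the \emph{Poisson version} $H_n$, the set $e$ appears a Poisson number of times, with mean $w_e$.

Let $\ka_{r,j}(x_1,\dots,x_j)$ be the integral of $\ka_r$ over its last $r-j$ variables, and set
\[
 \la=\sum_r r\ka_{r,1},\qquad \kae=\sum_r r(r-1)\ka_{r,2},\qquad
 Tf(x)=\int\kae(x,y)f(y)\dd\mu(y).
\]
Let $\norm T\le\infty$ be the norm of $T$ on $L^2(\mu)$. The hyperkernel is \emph{integrable} if $\int\la<\infty$. It is \emph{irreducible} if there is no $A$ with $0<\mu(A)<1$ such that $\kae=0$ a.e.\ on $A\times(\sss\setminus A)$. The \emph{edge-only} case is that in which $\ka_r=0$ for $r\ge3$.

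\subsection{A branching process and its dual}

The branching process $\bp$ starts from one particle, whose type has law $\mu$. A particle of type $x$ has \emph{child cliques} given by Poisson processes on $\sss^{r-1}$, $r\ge2$, with intensities $r\ka_r(x,\cdot)$. A child clique $(x_2,\dots,x_r)$ supplies $r-1$ children with these types. The mean number $\la(x)$ of child cliques may be infinite. Let $\rho(x)$ be the probability that the total population $|\bp|$ is infinite when the root has type $x$, and let $\br=\br(\ka)=\int\rho$. Define
\[
 Sf(x)=\sum_r r\int\ka_r(x,x_2,\dots,x_r)\Bigl(1-\prod_{i=2}^r(1-f(x_i))\Bigr)\dd\mu^{r-1}.
\]
Our starting point is the following result, which holds for both $G_n$ and $H_n$.

\begin{theoremA}[{\cite[Theorems 1.5 and 1.7, Lemma 2.1]{clust}}]
Let $\ka$ be integrable. Then $\rho=1-e^{-S\rho}$, and $\br>0$ if and only if $\norm T>1$. If $\ka$ is also irreducible, then $C_1=\br n+\op(n)$ and $C_2=\op(n)$.
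\end{theoremA}

Write $q=1-\rho$. The \emph{dual process} is defined like $\bp$, but with the measure $q\mu$ in place of $\mu$. Its mean operator, acting on $L^2(q\mu)$, is $\hT f(x)=\int\hk(x,y)f(y)q(y)\dd\mu(y)$, where
\[
 \hk(x,y)=\sum_r r(r-1)\int\ka_r(x,y,x_3,\dots,x_r)\,q(x_3)\cdots q(x_r)\dd\mu^{r-2}.
\]
Put $\chi=\sum_{\ell\ge0}\hT^\ell1$ and $\phi=q\chi$. Thus $\chi(x)$ is the expected size of the dual process started from type $x$.

\subsection{Main results}

First, the law of large numbers holds with no integrability assumption.

\begin{theorem}\label{T1}
For every irreducible hyperkernel, $C_1(G_n)=\br n+\op(n)$ and $C_2(G_n)=\op(n)$. Moreover, $\br>0$ if and only if $\norm T>1$.
\end{theorem}

To say more about the error terms we need a second moment.

\begin{definition}\label{Dsq}
A hyperkernel $\ka$ is \emph{square integrable} if, for some $B\ge1$,
\[
 \norm\ka_B=\sum_{r\ge2}r^2\max_{1\le j\le r}B^{-j}\norm{\ka_{r,j}}_2<\infty.
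\]
\end{definition}

This holds whenever $\sum_F|F|^2\norm{\ka_F}_2<\infty$. If only finitely many $\ka_F$ are non-zero, it says just that each of them lies in $L^2$. The factor $B^{-j}$ allows for kernels such as the \emph{rank one} hyperkernels
\begin{equation}\label{r1}
 \ka_r(x_1,\dots,x_r)=d_r\,\omega(x_1)\cdots\omega(x_r),\qquad \omega>0,\quad\int\omega=1.
\end{equation}
A non-zero hyperkernel of this form is square integrable exactly when $\int\omega^2<\infty$ and $\sum r^2d_r<\infty$; take $B=\norm\omega_2$. Here is our main result.

\begin{theorem}\label{T2}
Let $\ka$ be irreducible and square integrable.
\begin{enumerate}
\item[(i)] If $\norm T<1$, then $C_1(G_n)=\op(n^{1/2})$.
\item[(ii)] If $\norm T=1$, then $C_1(G_n)=\Op(n^{2/3})$.
\item[(iii)] If $\norm T>1$, then $C_2(G_n)=\op(n^{1/2})$ and
\[
 \frac{C_1(G_n)-\br n}{\sqrt n}\dto N(0,\sigma^2),
\]
where $0<\sigma^2<\infty$ is given by
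\begin{equation}\label{sigma}
 \sigma^2=\Var_\mu(\phi-T\phi)+\int\rho q\chi^2+\iint(\kae-\hk)(x,y)\,\phi(x)\phi(y).
\end{equation}
\end{enumerate}
\end{theorem}

In the edge-only case, \eqref{sigma} reduces to $\int\rho\chi^2-(\int\rho\chi)^2$. In rank one the hypothesis is exactly the right one.

\begin{theorem}\label{T3}
Let $\ka$ be an integrable hyperkernel of the form \eqref{r1} with $\norm T>1$. There are numbers $m_n$ for which $(C_1(H_n)-m_n)/\sqrt n$ is tight if and only if $\ka$ is square integrable.
\end{theorem}

For instance, the supercritical power-law graphs of \cite[Section 8]{clust} have $\omega(x)$ proportional to $x^{-1/\alpha}$. In the Poisson version, their giant components have Gaussian fluctuations of order $\sqrt n$ precisely when $\alpha>2$.

One might hope that the conclusion of Theorem~\ref{T2}(iii) holds whenever \eqref{sigma} is finite, or at least whenever $\kae\in L^2$. Both statements are false, and in both cases there need be no rate of convergence at all.

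\begin{theorem}\label{T4}
Let $0<\eps_n\to0$. There are irreducible hyperkernels with $\norm T>1$ having each of the following behaviours. The inequalities hold whp along a subsequence.
\begin{enumerate}
\item[(a)] Given an increasing $\Psi\ge0$ with $\liminf_{t\to\infty}\Psi(t)/t^2=0$: an edge-only kernel with $\int\Psi(\kae)<\infty$, $\la$ bounded and $\sigma^2<\infty$, for which $C_1\le(\br-\eps_n)n$ and $C_2\ge\eps_nn$.
\item[(b)] A hyperkernel with only $\ka_3$ non-zero and $\kae$ constant, for which $C_1\le(\br-\eps_n)n$.
\item[(c)] A square integrable edge-only kernel for which $C_2\ge\eps_n\sqrt n$.
\end{enumerate}
\end{theorem}

Thus the error term in Theorem~A is best possible under every moment condition weaker than the second, and under the second it drops to order $\sqrt n$. Part (c) shows that the bound on $C_2$ in Theorem~\ref{T2}(iii) is best possible too.

\subsection{Relationship to earlier results}

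Theorem~A was extended in~\cite{cut} to arrays of probabilities converging in the cut metric. The limiting kernels there are still integrable, and the error is still $\op(n)$.

Asymptotic normality of the giant component of $G(n,c/n)$ goes back to Stepanov~\cite{Step}; see also Pittel~\cite{Pittel}. For homogeneous uniform hypergraphs it was proved by Behrisch, Coja-Oghlan and Kang~\cite{BCK}; see also Bollob\'as and Riordan~\cite{BR}. In the edge-only case, finitely many types are covered by Neal~\cite{Neal}, Clancy~\cite{Cl1}, and Bhamidi, Budhiraja and Sakanaveeti~\cite{BBS}. Clancy~\cite{Cl2} treats rank one kernels with a finite second moment. The closest work is that of Ma and Sun~\cite{MS}, who handle bounded kernels on countable type spaces and smooth kernels on closed manifolds, and who note that boundedness is essential to their estimates.

For the size of the giant with independent types, Theorem~\ref{T2} covers all these classes of kernels, and indeed every irreducible $L^2$ kernel. We know of no earlier central limit theorem for the inhomogeneous model with clustering. Several of the papers above also allow deterministic types, or obtain vector- or process-valued limits, which we do not consider. At criticality, results much finer than (ii) are known under stronger assumptions; see, for example,~\cite{BBSW}.

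As in~\cite{Pittel}, we study the giant through the tree components outside it. We bound these by duality and path counting, in the spirit of \cite{BJR,JR}. To find the limit law we plant a Poisson forest of order $\sqrt n$ trees and compute the change of measure. This is related to the method of high factorial moments of Gao and Wormald~\cite{GW}. Its advantage here is that it needs only the first moment of the size of the dual process.

\medskip
Section~\ref{Sbp} deals with the branching process, and Section~\ref{Sloc} contains the proof of Theorem~\ref{T1}. In Section~\ref{Ssmall} we study the small components and prove parts (i) and (ii) of Theorem~\ref{T2}. The central limit theorem is proved in Section~\ref{Sclt}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{Sex}.

\section{Analysis of the branching process}\label{Sbp}

A \emph{tree} is a finite connected hypergraph $\tau$, with typed vertices, such that $\sum_{e\in\tau}(|e|-1)=|\tau|-1$. Here $|\tau|$ is the number of vertices. For a function $g$ on $\sss$ we write $g[\tau]=\sum_{v\in\tau}g(x_v)$, and we use the same notation for forests. Define a measure $\pi$ on trees by giving each hypergraph $\tau$ as above with vertex set $[k]$ the density
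\begin{equation}\label{pi}
 \dd\pi=\frac1{k!}\prod_{e\in\tau}|e|!\,\ka_{|e|}(x_e)\prod_{i=1}^ke^{-\la(x_i)}\dd\mu(x_i).
\end{equation}
A finite outcome of $\bp$ is a rooted tree, each child clique forming a hyperedge together with its parent. For any function $g\ge0$ of rooted trees that ignores the labels,
\begin{equation}\label{root}
 \E\bigl(g(\bp);\,|\bp|<\infty\bigr)=\int\sum_{v\in\tau}g(\tau,v)\dd\pi(\tau).
\end{equation}
To see this, multiply the Poisson densities of the child cliques and number the particles at random. Summing over the orderings of the cliques, and of the children in each, gives \eqref{pi} for each choice of root.

For integrable edge-only kernels, the norm bounds in the next lemma are in \cite[Theorem 6.7]{BJR}. We assume no integrability.

\begin{lemma}\label{Ldual}
Let $\ka$ be irreducible, and let $f:\sss\to[0,1]$ solve $f=1-e^{-Sf}$, with $f$ not a.e.\ zero. Then $f=\rho>0$ a.e., and $\norm\hT\le1$, with strict inequality if $\kae\in L^2$. The dual process is a.s.\ finite. When its root is distributed according to $q\mu$, its law is the restriction of the law of $\bp$ to finite outcomes.
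\end{lemma}

\begin{proof}
For the moment define the dual process and $\hT$ using $q=1-f$. Where $f$ vanishes so does $Sf$, and hence so does $Tf$. By irreducibility, $f>0$ a.e.

On $\{q>0\}$ let $h=f/q$. The probability that exactly one of several independent events occurs is at most the probability that at least one does, so
\[
 \hT h\le Sf=\log(1+h)<h.
\]
Since $2g(x)g(y)\le g(x)^2h(y)/h(x)+g(y)^2h(x)/h(y)$, every non-zero $g\ge0$ in $L^2(q\mu)$ satisfies
\[
 \int g\,(\hT g)\,q\le\int g^2\,\frac{\hT h}h\,q<\int g^2q.
\]
Hence $\norm\hT\le1$. If $\kae\in L^2$, then $\hT$ is compact, its norm is attained, and so $\norm\hT<1$.

Let $\widehat\la(x)$ be the mean number of child cliques in the dual process. Then $\int\widehat\la q\le\int(\hT1)q\le1$. If $m=\int q>0$, then the dual process is the process of the integrable hyperkernel $(m^{r-1}\ka_r)$ on $(\sss,q\mu/m)$. By Theorem~A it is a.s.\ finite.

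Finally, $\la=Sf+\widehat\la$, so $e^{-\la}\dd\mu=e^{-\widehat\la}q\dd\mu$. Thus the two processes have the same measure $\pi$. Now \eqref{root} gives the last assertion, and shows that $1-\rho=q$ a.e. This is also true if $m=0$, since then $\la=\infty$ a.e.
\end{proof}

\begin{lemma}\label{Ltrunc}
Let $\ka$ be irreducible and put $\ka^M_r=\min\{\ka_r,M2^{-r}\}$. Then $\br(\ka^M)\to\br(\ka)$ as $M\to\infty$, and $\br(\ka)>0$ if and only if $\norm T>1$.
\end{lemma}

\begin{proof}
Each $\ka^M$ is integrable and irreducible. If $\norm T\le1$, then $\int\la\le\langle1,T1\rangle\le1$, so all these survival probabilities vanish by Theorem~A. Otherwise, by monotone convergence, the operator of $\ka^M$ has norm greater than $1$ for large $M$. The survival functions of the $\ka^M$ then increase to a non-zero function $f$. By monotone convergence again, $f=1-e^{-Sf}$, so $f=\rho$ a.e.\ by Lemma~\ref{Ldual}.
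\end{proof}

Suppose now that $\ka$ is irreducible, $\kae\in L^2$ and $\norm T\ne1$. Then $\norm\hT<1$; in the subcritical case this is because $q=1$ and $\hT=T$. Hence $\chi\in L^2(q\mu)$ and $\phi\in L^2(\mu)$. By \eqref{root}, for $g\in L^2$,
\begin{equation}\label{phi}
 \int|\tau|\dd\pi=1-\br,\qquad \int|\tau|\,g[\tau]\dd\pi=\int g\phi .
\end{equation}
We write $s=\int\phi=\int|\tau|^2\dd\pi=\E(|\bp|;|\bp|<\infty)$.

In the supercritical case the three terms of \eqref{sigma} are finite and non-negative, and the second is positive. From $\chi-\hT\chi=1$ we have $s=\int q\chi^2-\iint\hk(x,y)\phi(x)\phi(y)$. Substituting this in \eqref{sigma} gives
\begin{equation}\label{sigma2}
 \sigma^2=s-\langle\phi,T\phi\rangle+\norm{T\phi}_2^2-\Bigl(s-\int T\phi\Bigr)^2 .
\end{equation}

\section{Local approximation}\label{Sloc}

Everything in this section applies to both $G_n$ and $H_n$. Call a function $g$ of rooted trees \emph{local} if it is bounded and non-negative, and vanishes on all sufficiently large trees. Let $\bar g=\E(g(\bp);|\bp|<\infty)$. Let $N(g)$ be the sum of $g(\tau,v)$ over all tree components $\tau$ and all $v\in\tau$.

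\begin{lemma}\label{Lfatou}
For any hyperkernel and any local $g$ and $g'$,
\[
 \liminf\E N(g)/n\ge\bar g,\qquad\liminf\E N(g)N(g')/n^2\ge\bar g\,\bar g'.
\]
\end{lemma}

\begin{proof}
Fix a forest $U$ on $[k]$, and condition on types $x_1,\dots,x_k$ with $\la[U]<\infty$. For $J\subseteq[k]$ with $|J|=j\ge1$, the expected total weight of the sets $e$ with $e\cap[k]=J$ is
\begin{equation}\label{meet}
 \sum_{r\le n}\frac{(r)_j(n-k)_{r-j}}{n^{r-1}}\ka_{r,j}(x_J)\le\sum_{r\le n}(r/n)^{j-1}\,r\ka_{r,j}(x_J).
\end{equation}
For $j=1$ this is at most $\la(x_J)$. For $j\ge2$, the sum $\sum_rr\ka_{r,j}(x_J)$ is finite for almost all such types, by Fubini's theorem, and then \eqref{meet} tends to $0$ by dominated convergence.

Fix $0<\eps<1/2$. By dominated convergence, the expected total weight of the sets meeting $[k]$ with $w_e>\eps$ tends to $0$, so whp there are none. The others satisfy $1-p_e\ge e^{-(1+\eps)w_e}$. By Jensen's inequality, the probability that no hyperedge outside $U$ meets $[k]$ is thus at least $e^{-(1+\eps)\la[U]}-o(1)$. Independently, each $e\in U$ appears, exactly once, with probability $(1+o(1))w_e$.

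Let $\eps\to0$. Sum over forests consisting of one or two trees, and over the ways of placing them in $[n]$. The result follows from Fatou's lemma, \eqref{pi} and \eqref{root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{pe}, we may couple so that $G_n$ contains every hyperedge of the Poisson version for $\ka^M$. By Theorem~A and Lemma~\ref{Ltrunc}, for each $\eps>0$ we have $C_1\ge(\br-\eps)n$ whp.

Let $1_k$ be the indicator function of the trees with at most $k$ vertices. Then $C_1+C_2\le n-N(1_k)+2k$. By Lemma~\ref{Lfatou}, $\limsup\E(C_1+C_2)/n\le\Pr(|\bp|>k)$, which tends to $\br$ as $k\to\infty$. Together these bounds give $C_1/n\pto\br$ and $C_2/n\pto0$. The last statement is part of Lemma~\ref{Ltrunc}.
\end{proof}

\begin{lemma}\label{Ltypes}
Let $\ka$ be irreducible. Then $N(g)/n\pto\bar g$ for every local $g$. For measurable $A\subseteq\sss$, the number of vertices outside the largest component with types in $A$ is $n\int_Aq+\op(n)$.
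\end{lemma}

\begin{proof}
We may assume that $g\le1_k$. For $K\ge k$ let $g'=1_K-g$, so that $N(g)+N(g')\le n-C_1+K$. Theorem~\ref{T1} and Lemma~\ref{Lfatou} give
\[
 \limsup\E N(g)^2/n^2\le(1-\br)^2-2\bar g\bar g'-(\bar g')^2.
\]
As $K\to\infty$ the right-hand side tends to $\bar g^2$. Since $\liminf\E N(g)/n\ge\bar g$, the first claim follows.

In particular, all but $n\Pr(k<|\bp|<\infty)+\op(n)$ of the vertices outside the largest component lie in trees with at most $k$ vertices. Apply the first claim with $g$ equal to $1_k$ times the indicator that the root has type in $A$, and let $k\to\infty$.
\end{proof}

\section{The small components}\label{Ssmall}

In this section and the next, $\ka$ is irreducible and square integrable, and $B$ is fixed as in Definition~\ref{Dsq}. The letter $c$ denotes constants that do not depend on $n$.

The expected number of hyperedges with more than $\sqrt n$ vertices is at most $n\sum_{r>\sqrt n}\int\ka_r\le\sum_{r>\sqrt n}r^2\int\ka_r=o(1)$. \emph{We therefore redefine $w_e$ to be $0$ whenever $|e|>\sqrt n$}. This changes the hypergraphs with probability $o(1)$.

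\subsection{A second moment estimate}

We shall also consider signed hyperkernels $\eta$, for which we set $\norm\eta_B=\norm{\,|\eta|\,}_B$. A \emph{step hyperkernel} has finitely many non-zero terms, all constant on the products of cells of one finite partition of $\sss$. Discarding the terms with $r$ large, and approximating the others in $L^2$, we find non-negative step hyperkernels $\ka^\circ$ with $\norm{\ka-\ka^\circ}_B$ arbitrarily small. Define
\[
 \psi_\eta(x)=\sum_rr^2\sum_{j=2}^r(2B)^{-j}\,\bigl\||\eta|_{r,j}(x,\cdot)\bigr\|_2 .
\]
Then $\norm{\psi_\eta}_2\le\norm\eta_B$ by Minkowski's inequality, and for each $j\ge2$,
\begin{equation}\label{psi}
 \sum_rr^2\bigl\||\eta|_{r,j}(x,\cdot)\bigr\|_2\le(2B)^j\psi_\eta(x).
\end{equation}

Let $W$ be the $n$-by-$n$ matrix with zero diagonal and entries $W_{uv}=\sum_{e\ni u,v}w_e$. Write $W(\eta)$ for the same matrix computed from $\eta$, and $\Fn\cdot$ for the Frobenius norm.

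\begin{lemma}\label{LW}
For $\eta\ge0$ we have $\E\bigl(W_{uv}(\eta)^2\mid x_u\bigr)\le c\,\psi_\eta(x_u)^2/n^2$, where $c$ depends only on $B$. Hence $\E\Fn{W(\eta)}^2\le c\norm\eta_B^2$.
\end{lemma}

\begin{proof}
The contribution of the $r$-sets to $W_{uv}(\eta)$ is $r(r-1)n^{1-r}$ times a sum of values of $\eta_r(x_u,x_v,\cdot)$ over $(r-2)$-tuples of other vertices. At most $n^{2(r-2)}(r^2/n)^i/i!$ pairs of such tuples have exactly $i$ vertices in common. As $r^2\le n$, the conditional second moment of this contribution is at most
\[
 \frac{r^4}{n^2}\sum_{i\ge0}\frac{\norm{\eta_{r,i+2}(x_u,\cdot)}_2^2}{i!}.
\]
Take square roots and sum over $r$. By Minkowski's inequality and \eqref{psi}, the conditional $L^2$ norm of $W_{uv}(\eta)$ is at most $n^{-1}\psi_\eta(x_u)\sum_i(2B)^{i+2}/\sqrt{i!}$.
\end{proof}

By \eqref{pe}, we may obtain $G_n$ from $H_n$ by adding sets $e$ with probabilities at most $w_e^2$. Their expected total size is at most $\E\sum_e|e|w_e^2\le\E\Fn W^2=O(1)$, so they meet $\Op(1)$ components. Adding them changes $C_1$ by at most $\Op(1)\,C_2(H_n)$, and leaves $C_2$ at most $\Op(1)\,C_2(H_n)$. \emph{It is thus enough to prove Theorem~\ref{T2} for $H_n$.}

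\subsection{Away from the critical point}

Let $V=[n]$ if $\norm T<1$. If $\norm T>1$, let $V$ be the complement of the largest component of $H_n$, with ties broken by least vertex.

\begin{lemma}\label{Lsmall}
Suppose that $\norm T\ne1$, and let $\tau$ run over the components of $H_n$ inside $V$.
\begin{enumerate}
\item[(a)] $n^{-1}\sum_\tau|\tau|^2\pto s$ and $\max_\tau|\tau|=\op(\sqrt n)$.
\item[(b)] $\sum_\tau|\tau|\,g[\tau]=\Op(n)$ for each non-negative $g\in L^2$.
\item[(c)] Only $\Op(1)$ of these components are not trees.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the matrix indexed by $V$ that is defined like $W$, but using only sets $e\subseteq V$. We claim that, for each $\ell\ge0$,
\begin{equation}\label{Mconv}
 \norm M\pto\norm\hT,\qquad n^{-1}\mathbf 1^{\mathsf T}M^\ell\mathbf 1\pto\int(\hT^\ell1)\,q .
\end{equation}
Define $M^\circ$, $\hk^\circ$ and $\hT^\circ$ from a step hyperkernel $\ka^\circ$, keeping the same $V$ and $q$. By Lemma~\ref{Ltypes}, for each cell $A$ the set $V$ contains $n\int_Aq+\op(n)$ vertices with types in $A$. Hence $nM^\circ_{uv}=\hk^\circ(x_u,x_v)+\op(1)$, uniformly over $u\ne v$. Up to an error of norm $\op(1)$, then, $M^\circ$ is a block matrix with a fixed number of blocks, and \eqref{Mconv} holds for $M^\circ$ and $\hT^\circ$. With $\eta=|\ka-\ka^\circ|$ we have $\norm{M-M^\circ}\le\Fn{W(\eta)}$ and $\norm{\hT-\hT^\circ}\le B^2\norm\eta_B$. So \eqref{Mconv} follows from Lemma~\ref{LW}. In particular, $\norm M$ is whp bounded away from $1$.

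Let $\E'$ denote expectation given the types and $V$. In the supercritical case, the hypergraph induced on $V$ is the Poisson hypergraph conditioned on having no component that outranks $[n]\setminus V$. This is a decreasing event, so by Harris's inequality the conditioning can only reduce the expected numbers of paths and cycles. In the subcritical case there is no such conditioning. Counting paths, we see that in both cases
\[
 \E'\sum_\tau|\tau|\,g[\tau]\le\mathbf 1^{\mathsf T}(I-M)^{-1}\mathbf g
\]
whenever $\norm M<1$, where $\mathbf g=(g(x_v))_{v\in V}$. This proves (b).

A component that is not a tree contains a cycle through $\ell\ge2$ distinct vertices and $\ell$ distinct hyperedges, where repeated copies count as distinct. The conditional expected number of cycles is at most $\sum_{\ell\ge2}\operatorname{tr}M^\ell\le\Fn W^2/(1-\norm M)$, which proves (c).

Taking $g=1$ and using \eqref{Mconv} gives $\E'\sum_\tau|\tau|^2\le(s+\op(1))n$. Let $\delta_k=\E(|\bp|;k<|\bp|<\infty)$, so that $\delta_k\to0$. By Lemma~\ref{Ltypes}, the trees with at most $k$ vertices contribute $(s-\delta_k+\op(1))n$ to $\sum|\tau|^2$. As this contribution is at most $kn$, the same estimate holds for its conditional expectation. The contribution of all other components therefore has conditional expectation at most $(\delta_k+\op(1))n$. Letting $k\to\infty$ gives both parts of (a).
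\end{proof}

This proves Theorem~\ref{T2}(i), and the bound on $C_2$ in (iii).

\subsection{At the critical point}

We use a `ghost field', as in the work of Aizenman and Barsky~\cite{AB} on percolation.

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Call a hyperedge of $H_n$ \emph{bad} if it shares at least two vertices with another. The expected number of bad hyperedges is at most $\E\Fn W^2=O(1)$. By Lemma~\ref{LW} and the Cauchy--Schwarz inequality, the expected number with more than $R$ vertices is at most $c\norm{(\ka_r)_{r>R}}_B$, which tends to $0$ as $R\to\infty$. So the bad hyperedges cover $\Op(1)$ vertices. It suffices to bound $C_1(H_n')$, where $H_n'$ is obtained by deleting them.

A \emph{loose path} from $v$ is a sequence of hyperedges $e_1,\dots,e_\ell$ in which consecutive terms share exactly one vertex, other pairs are disjoint, and $v$ lies only in $e_1$. Shortest paths in $H_n'$ are loose. Colour the vertices green independently, with probability $1-e^{-h}$. A vertex is \emph{good} if it is green, or if some loose path from it reaches a green vertex. Let $f(x)$ be the probability that vertex $1$ is good in $H_n$, given $x_1=x$.

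Call a set $e\ni1$ \emph{useful} if some $u\in e\setminus\{1\}$ is good after the other vertices of $e$ are deleted. This does not depend on the hyperedges containing $1$, and given $x_e$ it has probability at most $\sum_{u\in e\setminus\{1\}}f(x_u)$. If vertex $1$ is good, then it is green or some useful set is a hyperedge. By Jensen's inequality,
\[
 1-f(x)\ge e^{-h}\,\E\Bigl(\exp\Bigl(-\sum_{e\text{ useful}}w_e\Bigr)\Bigm|x_1=x\Bigr)\ge e^{-h-Tf(x)}.
\]
Thus $f+f^2/2\le h+Tf$. Multiply by $f$ and integrate. Since $\langle f,Tf\rangle\le\int f^2$, we get $(\int f)^3\le\int f^3\le2h\int f$, so $\int f\le\sqrt{2h}$.

Take $h=1/k$. A set of at least $k$ vertices contains a green vertex with probability at least $1-1/e$. Hence vertex $1$ lies in a component of $H_n'$ of size at least $k$ with probability at most $3k^{-1/2}$. By Markov's inequality, $\Pr(C_1(H'_n)\ge k)\le3nk^{-3/2}$.
\end{proof}

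\section{The giant component}\label{Sclt}

Suppose now that $\norm T>1$. Let $\cT$ be the set of tree components of $H_n$ with at most $\sqrt n$ vertices, and put
\[
 Y_n=n^{-1/2}\Bigl(\sum_{\tau\in\cT}|\tau|-(1-\br)n\Bigr).
\]
By Lemma~\ref{Lsmall}(a) and (c), $(C_1-\br n)/\sqrt n=-Y_n+\op(1)$. So we must show that $Y_n\dto N(0,\sigma^2)$.

Fix $t>0$; from now on constants may depend on $t$. Set
\[
 \alpha(\tau)=\frac{t|\tau|}{\sqrt n},\qquad Z=e^{-t(1-\br)\sqrt n}\prod_{\tau\in\cT}(1+\alpha(\tau)).
\]
Expanding $\log(1+\alpha)$ and using Lemma~\ref{Lsmall} again, we have
\begin{equation}\label{logZ}
 \log Z=tY_n-t^2s/2+\op(1).
\end{equation}
We shall compute a truncated expectation of $Z$ by expanding the product as a sum over forests.

\subsection{Planting a forest}

Given a forest $U$ with $|U|\le n$ vertices, add $n-|U|$ \emph{outside} vertices whose types are independent with law $\mu$. Let $w(U)$ be the total weight of the sets that meet $U$, and put
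\[
 D=\la[U]-w(U),\qquad L=\frac{(n)_{|U|}}{n^{|U|}}\,e^{D}.
\]
Let $\psi=1+\psi_\ka$. Let $\cG_K$ be the set of forests $U$ with $\psi[U]\le K\sqrt n$ in which every tree has at most $\sqrt n$ vertices. We always take $n\ge K^2$.

\begin{lemma}\label{Lplant}
Let $\beta\ge0$ be a function of trees with $\int\beta\dd\pi<\infty$. Then
\[
 \E\sum_{U\subseteq\cT,\ U\in\cG_K}\ \prod_{\tau\in U}\beta(\tau)=\exp\Bigl(n\int\beta\dd\pi\Bigr)\,\E^\beta(L;\,U\in\cG_K),
\]
where under $\E^\beta$ the trees of $U$ form a Poisson process with intensity $n\beta\dd\pi$.
\end{lemma}

\begin{proof}
Consider an ordered list of $m$ trees, of sizes $k_1,\dots,k_m$. Their vertex sets may be chosen in $(n)_{|U|}/\prod k_i!$ ways. Given all the types, the trees are components with probability
\[
 e^{-w(U)}\prod_{e\in U}w_e=e^{-w(U)}\,n^{m-|U|}\prod_{e\in U}|e|!\,\ka_{|e|}(x_e).
\]
Comparing with \eqref{pi}, the forests with $m$ trees contribute
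\[
 \frac{n^m}{m!}\int_{\cG_K}\E(L\mid U)\prod_{i=1}^m\beta(\tau_i)\dd\pi(\tau_i).
\]
Now sum over $m$.
\end{proof}

\subsection{Bounding the change of measure}

For a signed hyperkernel $\eta$, let $D(\eta)$ be the quantity $D$ with $\la$ and the weights computed from $\eta$. It is linear in $\eta$. Write
\[
 D(\eta)=\la_\eta[U]-X(\eta)-X'(\eta),
\]
where $X$ is the total weight of the sets meeting $U$ in exactly one vertex, and $X'$ is that of the sets meeting $U$ in two or more. We have $X=\sum_JX_J$, where $J$ runs over non-empty sets of outside vertices and $X_J=\sum_{v\in U}w_{J\cup\{v\}}$.

We need three estimates, in which expectations are conditional on a forest $U\in\cG_K$. First, Lemma~\ref{LW} and Minkowski's inequality show that for each outside vertex $z$,
\begin{equation}\label{infl}
 \E\Bigl(\sum_{J\ni z}X_J(\eta)\Bigr)^2\le c\,\psi_\eta[U]^2/n^2 .
\end{equation}
Second, the Efron--Stein inequality then gives
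\begin{equation}\label{varX}
 \Var X(\eta)\le c\,\psi_\eta[U]^2/n.
\end{equation}
Third, $\la_\eta[U]-\E X(\eta)=\sum_r\theta_r\,r\,\eta_{r,1}[U]$, where $\theta_r=1-(n-|U|)_{r-1}/n^{r-1}$ for $r\le\sqrt n$, and $\theta_r=1$ otherwise. In both cases $0\le\theta_r\le r(K+1)/\sqrt n$. So \eqref{psi} with $j=2$ yields
\begin{equation}\label{meanX}
 \bigl|\la_\eta[U]-\E X(\eta)\bigr|\le c(K+1)\,\psi_\eta[U]/\sqrt n.
\end{equation}

We shall use Suen's inequality in the following form, due to Janson~\cite{Suen}. Let $(I_i)$ be finitely many indicator variables, and let $\sim$ be a graph on the indices such that any two disjoint subfamilies with no edge between them are independent. Then
\[
 \Pr(\text{every }I_i=0)\le\exp\bigl(-m+\Delta e^{2\delta}\bigr),
\]
where $m=\sum\E I_i$, $\Delta=\sum_{\{i,j\}:i\sim j}\E I_iI_j$ and $\delta=\max_i\sum_{j\sim i}\E I_j$.

\begin{lemma}\label{Lbound}
There is a constant $c_K$ such that $\E(L^2\mid U)\le c_K$ for all $U\in\cG_K$.
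\end{lemma}

\begin{proof}
Here $\eta=\ka$, and $L^2\le e^{2\la[U]-2X}$. Given the types, let $I_J$ be independent indicators with means $1-e^{-2X_J}$. Then $\E e^{-2X}$ is the probability that they all vanish. Join two sets $J$ if they intersect.

Summing \eqref{infl} over $z$ gives $\sum_{J\cap J'\ne\emptyset}\E X_JX_{J'}\le cK^2$, where the terms with $J=J'$ are included. Hence $\Delta\le cK^2$, and $m\ge2\E X-2\sum\E X_J^2\ge2\E X-cK^2$. Only sets with $|J|\le\sqrt n$ occur, so \eqref{infl} also gives $\delta\le cK$. The result follows from Suen's inequality and \eqref{meanX}.
\end{proof}

\subsection{The limit of the change of measure}

Write $\E^*$ and $\Pr^*$ for the law in Lemma~\ref{Lplant} with $\beta=\alpha$. By \eqref{root} and Lemma~\ref{Ldual}, we may generate $U$ by taking a Poisson process of roots with intensity $t\sqrt n\,q\mu$, and growing a dual process from each root. By \eqref{phi} and the law of large numbers, for $g\in L^2$ we have
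\begin{equation}\label{lln}
 \E^*g[U]=t\sqrt n\int g\phi,\qquad n^{-1/2}g[U]\pto t\int g\phi.
\end{equation}
The expected number of trees with more than $\sqrt n$ vertices is $t\sqrt n\,\Pr(\sqrt n<|\bp|<\infty)$, which tends to $0$ because $s<\infty$. So $\Pr^*(U\in\cG_K)\to1$ whenever $K>t\int\psi\phi$.

The term $X'$ needs care, since types within a tree are dependent and the tree sizes may have infinite variance. The next lemma deals with this.

\begin{lemma}\label{Lmulti}
There is a constant $c_K$ such that, for every $j\ge1$ and every symmetric $h\ge0$ in $L^2(\mu^j)$,
\[
 \E^*\Bigl(\sum_{J\subseteq U,\,|J|=j}h(x_J);\ U\in\cG_K\Bigr)\le c_K\Bigl(\frac{\sqrt n}{2B}\Bigr)^j\norm h_2 .
\]
\end{lemma}

\begin{proof}
Let $z=2B/\sqrt n$. For a finite set $P$ of typed vertices put
\[
 \Phi(P)=\sum_{J\subseteq P,\,|J|\le j}z^{|J|}\,\norm{h(x_J,\cdot)}_2,
\]
where the norm is taken in the remaining $j-|J|$ variables. Thus $\Phi(\emptyset)=\norm h_2$, and $\Phi(U)\ge z^j\sum_{|J|=j}h(x_J)$. Grow $U$ by revealing the roots, and then the children of one particle at a time. Discard any child clique with $r>\sqrt n$; this makes no difference on $\cG_K$.

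Suppose that $P$ has been revealed, and that the next particle has type $x$. Its child cliques have intensity at most $r\ka_r(x,\cdot)$. By the Cauchy--Schwarz inequality, for $i\ge1$,
\[
 \int\ka_{r,i+1}(x,y)\,\norm{h(x_J,y,\cdot)}_2\dd\mu^i(y)\le\norm{\ka_{r,i+1}(x,\cdot)}_2\,\norm{h(x_J,\cdot)}_2 .
\]
So the increase in $\Phi$ caused by one new clique, integrated against the intensity, is at most $b(x)\Phi(P)$, where
\begin{align*}
 b(x)&=\sum_{r\le\sqrt n}\sum_{i\ge1}r\binom{r-1}iz^i\,\norm{\ka_{r,i+1}(x,\cdot)}_2\\
 &\le\frac1{\sqrt n}\sum_{i\ge1}\frac{(2B)^i}{i!}\sum_rr^2\norm{\ka_{r,i+1}(x,\cdot)}_2\le\frac{c_0\,\psi(x)}{\sqrt n}.
\end{align*}
The last step uses \eqref{psi}, and $c_0$ depends only on $B$.

The cliques are independent, and their number is Poisson with some mean $\Lambda$. Each multiplies the conditional expectation of $\Phi$ by at most $1+b(x)/\Lambda$, so together they multiply it by at most $e^{b(x)}$. In the same way, the roots multiply it by at most $e^{t\sqrt nz}=e^{2Bt}$.

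Let $Q$ be the set of particles whose children have been revealed. We have shown that $\Phi(P)\exp(-c_0\psi[Q]/\sqrt n)$ is a non-negative supermartingale. Since the forest is finite, Fatou's lemma gives $\E^*(\Phi(U);U\in\cG_K)\le e^{2Bt+c_0K}\norm h_2$.
\end{proof}

\begin{lemma}\label{Llimit}
If $K>t\int\psi\phi$, then $\E^*(L;\,U\in\cG_K)\to\exp\bigl(t^2(\sigma^2-s)/2\bigr)$.
\end{lemma}

\begin{proof}
We keep the law of $U$ fixed, and approximate $\ka$ within $D(\ka)$. We first show that
\begin{equation}\label{cont}
 \E^*\bigl(|D(\eta)|;\,U\in\cG_K\bigr)\le c_K\norm\eta_B .
\end{equation}
For the part $\la_\eta[U]-X(\eta)$, this follows from \eqref{varX}, \eqref{meanX} and the first formula in \eqref{lln}. For $X'$, let $a_r=\max_jB^{-j}\norm{\,|\eta|_{r,j}}_2$. As in \eqref{meet},
\[
 \E\bigl(|X'(\eta)|\bigm|U\bigr)\le\sum_{r\le\sqrt n}\sum_{j\ge2}\frac{r^j}{n^{j-1}}\sum_{J\subseteq U,\,|J|=j}|\eta|_{r,j}(x_J).
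\]
By Lemma~\ref{Lmulti}, the expectation of this on $\cG_K$ is at most
\[
 c_K\sum_{r\le\sqrt n}na_r\sum_{j\ge2}\Bigl(\frac r{2\sqrt n}\Bigr)^j\le c_K\sum_rr^2a_r=c_K\norm\eta_B .
\]
This proves \eqref{cont}.

Next let $\eta$ be a step hyperkernel, with operator $T_\eta$. In what follows, all measures are restricted to its finite partition. Let $\nu=\sum_{v\in U}\delta_{x_v}$, and write the counting measure of the outside types as $(n-|U|)\mu+\sqrt n\,\zeta_n$. By \eqref{lln}, $\nu/\sqrt n\pto t\phi\mu$ and $|U|/\sqrt n\pto ts$. By the multinomial central limit theorem, $\int g\dd\zeta_n\dto N(0,\Var_\mu g)$ for step functions $g$.

Allowing repeated vertices in the sums defining $X$ and $X'$ changes them by $O(|U|/n)$. The sets meeting $U$ in three or more vertices have total weight $O(|U|^3/n^2)$. Both errors are $\op(1)$. Therefore
\begin{align*}
 X(\eta)&=\sum_rr\int\eta_r\dd\Bigl(\nu\times\Bigl(\mu+\frac{\zeta_n}{\sqrt n}-\frac{|U|}n\mu\Bigr)^{r-1}\Bigr)+\op(1)\\
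 &=\la_\eta[U]+t\int T_\eta\phi\dd\zeta_n-t^2s\int T_\eta\phi+\op(1),\\
 X'(\eta)&=\frac1n\sum_r\binom r2\int\eta_{r,2}\dd\nu^2+\op(1)=\frac{t^2}2\langle\phi,T_\eta\phi\rangle+\op(1).
\end{align*}
It follows that
\begin{equation}\label{Dlim}
 D(\eta)\dto N\Bigl(t^2s\int T_\eta\phi-\frac{t^2}2\langle\phi,T_\eta\phi\rangle,\ t^2\Var_\mu(T_\eta\phi)\Bigr).
\end{equation}
The two parameters are continuous in the norm $\norm\cdot_B$. By \eqref{cont} and approximation by step hyperkernels, \eqref{Dlim} holds for $\eta=\ka$ as well.

Finally, $(n)_{|U|}/n^{|U|}\pto e^{-t^2s^2/2}$, and $L$ is uniformly integrable on $\cG_K$ by Lemma~\ref{Lbound}. Hence $\log\E^*(L;U\in\cG_K)$ converges to
\[
 \frac{t^2}2\Bigl(-s^2+2s\int T\phi-\langle\phi,T\phi\rangle+\Var_\mu(T\phi)\Bigr),
\]
which equals $t^2(\sigma^2-s)/2$ by \eqref{sigma2}.
\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem~\ref{T2}(iii)]
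Given $H_n$ and the types, select each $\tau\in\cT$ independently with probability $\alpha(\tau)/(1+\alpha(\tau))$. Let $\gamma_K$ be the conditional probability that the selected forest lies in $\cG_K$. Then $\gamma_K$ increases with $K$. By Markov's inequality and Lemma~\ref{Lsmall}(b),
\begin{equation}\label{gamma}
 1-\gamma_K\le\frac t{Kn}\sum_{\tau\in\cT}|\tau|\,\psi[\tau]=\frac{\Op(1)}K,
\end{equation}
where the $\Op(1)$ term does not depend on $K$. Also,
\[
 Z\gamma_K=e^{-t(1-\br)\sqrt n}\sum_{U\subseteq\cT,\ U\in\cG_K}\ \prod_{\tau\in U}\alpha(\tau).
\]
Since $n\int\alpha\dd\pi=t(1-\br)\sqrt n$, Lemmas~\ref{Lplant} and~\ref{Llimit} show that, for every large $K$,
\begin{equation}\label{first}
 \E(Z\gamma_K)\to e^{t^2(\sigma^2-s)/2}.
\end{equation}

The union of two conditionally independent selections is a selection of the same kind, with $\alpha$ replaced by $\beta=(1+\alpha)^2-1$. If both lie in $\cG_K$, then their union lies in $\cG_{2K}$. Moreover, $n\int\beta\dd\pi=2t(1-\br)\sqrt n+t^2s$. So Lemmas~\ref{Lplant} and~\ref{Lbound} give
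\begin{equation}\label{second}
 \E(Z\gamma_K)^2\le e^{t^2s}\,\E^\beta(L;\,U\in\cG_{2K})\le e^{t^2s}\sqrt{c_{2K}}.
\end{equation}

Let $Y$ be any subsequential limit in distribution of $Y_n$, with values in $[-\infty,\infty]$. Along a further subsequence, $(Z,\gamma_1,\gamma_2,\dots)$ converges in distribution to some $(Z^\infty,\gamma_1^\infty,\gamma_2^\infty,\dots)$ in $[0,\infty]\times[0,1]^{\mathbb N}$. By \eqref{logZ}, $Z^\infty$ has the law of $e^{tY-t^2s/2}$. By \eqref{gamma}, $\gamma^\infty_K\nearrow1$ a.s., so \eqref{first} forces $Z^\infty<\infty$ a.s. Now \eqref{first} and \eqref{second} give $\E(Z^\infty\gamma_K^\infty)=e^{t^2(\sigma^2-s)/2}$ for all large $K$. By monotone convergence,
\[
 \E e^{tY}=e^{t^2\sigma^2/2}.
\]

This holds for every $t>0$. Letting $t\to0$ shows that $Y$ is a.s.\ finite. The law of $Y$ tilted by $e^Y$ has a moment generating function that agrees with that of $N(\sigma^2,\sigma^2)$ near $0$. So the tilted law is $N(\sigma^2,\sigma^2)$, and $Y\sim N(0,\sigma^2)$. Since every subsequential limit is the same, $Y_n\dto N(0,\sigma^2)$.
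\end{proof}

\section{Sharpness of the results}\label{Sex}

For Theorem~\ref{T3} we use Chatterjee's coupling method~\cite{Chat} for lower bounds on fluctuations.

\begin{proof}[Proof of Theorem~\ref{T3}]
One direction is Theorem~\ref{T2}. For the other, suppose that $\ka$ is not square integrable. For each $K$ we shall construct $H_n'\supseteq H_n$ whose law is within total variation distance $1/2$ of that of $H_n$, and such that $C_1(H_n')\ge C_1(H_n)+K\sqrt n$ whp. This rules out tightness.

Fix $M$ so that $A=\{1/M\le\omega\le M\}$ has positive measure. Among the vertices with types in $A$, let $I$ be the set of isolated vertices of $H_n$, and $\Gamma$ the set of those in the giant component. By Lemma~\ref{Ltypes}, whp $|I|,|\Gamma|\ge cn$. Below, $\Sigma$ is a large parameter, $\theta=1/(2\sqrt\Sigma)$, and the constants $c>0$ do not depend on $\Sigma$.

Suppose first that $\sum r^2d_r=\infty$. Let $\Sigma=\sum_{r\le R}r^2d_r$, and multiply $w_e$ by $1+\theta|e|/\sqrt n$ whenever $|e|\le R$. The relative entropy of the new law with respect to the old is at most $\E\sum_{|e|\le R}w_e\theta^2|e|^2/n\le1/4$. By the law of large numbers for $\sum_v\omega(x_v)$, whp for each $v\in I$ and $r\le R$ the $r$-sets that contain $v$ and meet $\Gamma$ have total weight at least $c\,rd_r$. So the extra hyperedges joining $v$ to $\Gamma$ have total intensity at least $c\theta\Sigma/\sqrt n$.

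Suppose instead that $\int\omega^2=\infty$. Let $A'=\{2M<\omega\le M'\}$ and $\Sigma=\int_{A'}\omega^2\ge1/\mu(A)$. Independently give each vertex with type in $A$ a new type, according to the sub-probability density $\theta\omega1_{A'}/(\mu(A)\sqrt n)$, and otherwise leave its type alone. The types then have density $1+\theta n^{-1/2}(\omega1_{A'}-b1_A)$, where $b\le1/\mu(A)$. The relative entropy is thus at most $\theta^2(\Sigma+1/\mu(A))\le1/2$. Weights only increase, so we may take $H_n'\supseteq H_n$. Whp the sum of $\omega$ over $\Gamma$ increases by at least $c\theta\Sigma\sqrt n$. Fix $R$ with $d_R>0$. Then the extra $R$-sets joining any $v\in I$ to $\Gamma$ again have total intensity at least $c\theta\Sigma/\sqrt n$.

In both cases Pinsker's inequality gives the required bound on the total variation distance. Let $Q$ be the number of vertices of $I$ joined to $\Gamma$ by an extra hyperedge of size at most $R$. Given $H_n$ and all the types, whp $Q$ has mean at least $c\sqrt{\Sigma n}$. The conditional expected number of such hyperedges is $\Op(\sqrt n)$, and each changes $Q$ by at most $R$. So $Q$ has conditional variance $\Op(\sqrt n)$, by the Poincar\'e inequality for Poisson variables. Hence whp $C_1(H_n')-C_1(H_n)\ge Q\ge c\sqrt{\Sigma n}/2$, and $\Sigma$ may be taken as large as we please.
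\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $\sss=\mathbb R/\mathbb Z$ with Lebesgue measure. Let $\rho_2>0.79$ be the survival probability of the Galton--Watson process with Poisson offspring of mean $2$.

(a) For $j\ge1$ choose $t_j\ge2^{j+2}$ with $\Psi(t_j)\le2^{-j}t_j^2$. Partition $\sss$ into sets $S_0,S_1,\dots$ with $\mu(S_j)=2/t_j$ for $j\ge1$; then $\mu(S_0)\ge1/2$. Put $\kae=2/\mu(S_j)$ on $S_j\times S_j$, and $\kae=\delta_{\max\{i,j\}}$ on $S_i\times S_j$ for $i\ne j$. Here $1\ge\delta_1\ge\delta_2\ge\dots>0$ are still to be chosen. In any case $\int\Psi(\kae)<\infty$, $\la\le3$ and $q\le0.21$. So $\hT1\le0.63$, the function $\chi$ is bounded, and $\sigma^2<\infty$.

Given $\delta_1,\dots,\delta_{j-1}$, let $\ka^{(j)}$ be the kernel with $\delta_i=0$ for $i\ge j$. Its graph splits into a part with types in $S_0\cup\dots\cup S_{j-1}$, and one part for each later $S_i$. Apply Theorem~A to the parts, as in \cite[Remark 4.5]{clust}. The first has a component of size $b_jn+\op(n)$, where $b_j\ge\rho_2/2$, and this is whp the largest in the graph. The part belonging to $S_j$ has a component of size $\rho_2\mu(S_j)n+\op(n)$. Moreover,
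\[
 \br(\ka)\ge\br(\ka^{(j)})\ge b_j+\rho_2\mu(S_j).
\]
We may therefore choose $n_j>n_{j-1}$ with the following property, whatever the later $\delta_i$ may be. For $n=n_j$, the graph of $\ka^{(j)}$ satisfies $C_1\le(\br(\ka)-\eps_n)n$ and $C_2\ge\eps_nn$ with probability at least $1-1/j$. Set $\delta_j=n_j^{-2}$. Then for $n=n_j$ the graphs of $\ka$ and $\ka^{(j)}$ may be coupled to agree with probability at least $1-1/n_j$.

(b) Let $\ka_3(x,y,z)=f(x+y+z)$, where
\[
 f=1+\sum_{j\ge1}2^{-j}\delta_j^{-1}1_{(0,\delta_j]}
\]
and $\delta_j$ decreases to $0$. Then $\kae=12$. With its types forgotten, $\bp$ is the process of the constant kernel $\ka_3=2$, so $\br$ does not depend on the $\delta_j$.

Keeping only the terms with index less than $j$ gives a kernel with survival probability $\br_j<\br$. By Theorem~A we may choose $n_j>n_{j-1}$ so that, for this kernel and $n=n_j$, we have $C_1\le(\br-\eps_n)n$ with probability at least $1-1/j$. Set $\delta_j=n_j^{-4}$. For $n=n_j$, whp no three types have their sum in $(0,\delta_j]$, and then the omitted terms have no effect.

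(c) Increasing $\eps_n$ if necessary, assume that $\eps_n\sqrt n\to\infty$. Partition $\sss$ into sets $S_j$, $j\ge0$, of measure $2^{-j-1}$. For $j\ge1$ choose increasing $n_j$ with $j\eps_{n_j}^2\le4^{-j}$, large enough that there is a set $A_j\subseteq S_j$ of measure $j/n_j$. Define
\[
 \kae=\begin{cases}
 4&\text{on }S_0\times S_0,\\
 2\eps_{n_j}\sqrt{n_j}/\mu(S_j)&\text{on }(A_j\times S_j)\cup(S_j\times A_j),\ j\ge1,\\
 n_{\max\{i,j\}}^{-2}&\text{on }S_i\times S_j,\ i\ne j,
 \end{cases}
\]
and $\kae=0$ elsewhere. For $j\ge1$, the square $S_j\times S_j$ contributes at most $16\cdot2^{-j}$ to $\int\kae^2$, so $\kae\in L^2$.

For $n=n_j$, whp some vertex has type in $A_j$ and degree at least $\eps_n\sqrt n$, and whp no edge leaves the set of vertices with types in $S_j$. The giant component is whp larger than this set, so $C_2\ge\eps_n\sqrt n$ whp.
\end{proof}

Part (b) shows that the law of the untyped branching process cannot decide whether the conclusion of Theorem~\ref{T2}(iii) holds. Outside rank one we have no necessary and sufficient condition. In part (a) the operator $T$ is not compact, while in part (b) our argument attacks only the centring $\br n$. This suggests the following question.

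\begin{question}
In the irreducible, supercritical, edge-only case, does compactness of $T$ imply that $C_1$ is asymptotically normal about its median, with variance $\sigma^2n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J.~Barsky, Sharpness of the phase transition in percolation models, \emph{Comm. Math. Phys.} \textbf{108} (1987), 489--526.

\bibitem{BCK} M.~Behrisch, A.~Coja-Oghlan and M.~Kang, The order of the giant component of random hypergraphs, \emph{Random Structures Algorithms} \textbf{36} (2010), 149--184.

\bibitem{BBSW} S.~Bhamidi, N.~Broutin, S.~Sen and X.~Wang, Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erd\H os--R\'enyi random graph, arXiv:1411.3417.

\bibitem{BBS} S.~Bhamidi, A.~Budhiraja and A.~Sakanaveeti, Functional central limit theorems for microscopic and macroscopic functionals of inhomogeneous random graphs, arXiv:2412.13672.

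\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan, The phase transition in inhomogeneous random graphs, \emph{Random Structures Algorithms} \textbf{31} (2007), 3--122.

\bibitem{clust} B.~Bollob\'as, S.~Janson and O.~Riordan, Sparse random graphs with clustering, \emph{Random Structures Algorithms} \textbf{38} (2011), 269--323; arXiv:0807.2040.

\bibitem{cut} B.~Bollob\'as, S.~Janson and O.~Riordan, The cut metric, random graphs, and branching processes, arXiv:0901.2091.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, Asymptotic normality of the size of the giant component in a random hypergraph, arXiv:1112.3615.

\bibitem{Chat} S.~Chatterjee, A general method for lower bounds on fluctuations of random variables, \emph{Ann. Probab.} \textbf{47} (2019), 2140--2171.

\bibitem{Cl1} D.~Clancy, Jr., A central limit theorem for the giant in a stochastic block model, arXiv:2501.01351.

\bibitem{Cl2} D.~Clancy, Jr., Fluctuations of the giant of Poisson random graphs, arXiv:2501.01354.

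\bibitem{GW} Z.~Gao and N.~C.~Wormald, Asymptotic normality determined by high moments, and submap counts of random maps, \emph{Probab. Theory Related Fields} \textbf{130} (2004), 368--376.

\bibitem{Suen} S.~Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} \textbf{13} (1998), 467--483.

\bibitem{JR} S.~Janson and O.~Riordan, Susceptibility in inhomogeneous random graphs, arXiv:0905.0437.

\bibitem{MS} H.~Ma and W.~Sun, Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs, arXiv:2611.11193.

\bibitem{Neal} P.~Neal, Multitype randomized Reed--Frost epidemics and epidemics upon random graphs, \emph{Ann. Appl. Probab.} \textbf{16} (2006), 1166--1189.

\bibitem{Pittel} B.~Pittel, On tree census and the giant component in sparse random graphs, \emph{Random Structures Algorithms} \textbf{1} (1990), 311--342.

\bibitem{Step} V.~E.~Stepanov, On the probability of connectedness of a random graph $\mathcal G_m(t)$, \emph{Theory Probab. Appl.} \textbf{15} (1970), 55--67.

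\end{thebibliography}
\end{document}
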